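\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal exponents for projections in the convex order]{Wasserstein projections in the convex order: optimal H\"older exponents}
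\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every index $\rho\in(1,\infty)$ and every dimension $d\ge2$, we determine the optimal H\"older exponents of the two $\cW_\rho$-projections in the convex order with respect to each of their arguments. For $\rho=2$, the results are the following. Alfonsi and Jourdain proved that the projection of $\mu$ on the measures dominated by $\nu$ is H\"older continuous in $\nu$ with exponent $1/2$. This exponent cannot be improved in general, but it becomes $2/3$ when $\mu$ is compactly supported and $\nu$ has, for instance, a bounded and compactly supported density. In that case, the projection of $\nu$ on the measures dominating $\mu$ is H\"older continuous with exponent $1/2$ in $\mu$ and $1/3$ in $\nu$. The perturbed measures are arbitrary, and these three exponents are optimal even when $\nu$ is uniform on a cube. When only the second moment of $\mu$ is controlled, the optimal exponent in $\mu$ drops from $1/2$ to $2/5$.
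\end{abstract}

Let $\rho\in(1,\infty)$ and let $\cP_\rho(\R^d)$ be the space of probability measures on $\R^d$ with a finite moment of order $\rho$, endowed with the Wasserstein distance
$$\cW_\rho(\mu,\nu)=\inf\{\|X-Y\|_\rho:\ X\sim\mu,\ Y\sim\nu\}.$$
The convex order $\mu\le_{cx}\nu$ means that $\int f\,d\mu\le\int f\,d\nu$ for all convex $f:\R^d\to\R$. Alfonsi, Corbetta and Jourdain \cite{ACJ} associated with $\mu,\nu\in\cP_\rho(\R^d)$ two minimization problems, and proved that both have solutions and that their values agree:
\begin{equation}\label{fb}
\min_{\eta\le_{cx}\nu}\cW_\rho(\mu,\eta)=\min_{\mu\le_{cx}\eta}\cW_\rho(\nu,\eta).
\end{equation}
The solution of the first problem is unique. It is called the backward projection and denoted by $\cI_\rho(\mu,\nu)$. The solutions of the second one are called forward projections. There is only one when $d=1$ or when $\nu$ is absolutely continuous, and it is then denoted by $\cJ_\rho(\nu,\mu)$. See \cite[Theorems 2.1, 4.1 and Corollary 4.4]{ACJ} for these facts.

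In applications, the projections are computed from approximations of $\mu$ and $\nu$, so that their modulus of continuity matters. They are Lipschitz continuous when $d=1$ \cite{JMP}, and the value \eqref{fb} is Lipschitz continuous in every dimension \cite{KKRW}. For $d\ge2$, Alfonsi and Jourdain \cite[Propositions 1.1, 2.2 and 2.9]{AJ} proved that the projections are continuous in the above cases of uniqueness, and that $\cI_2(\mu,\nu)$ is non-expansive in $\mu$ and locally H\"older continuous with exponent $1/2$ in $\nu$. They also described the quadratic projections of Gaussian laws, and left open the quantitative regularity of $\cJ_2$ \cite[Remark 2.8]{AJ}.

Kim, Kim and Natale \cite{KKN} independently found the two estimates on $\cI_2$. Under regularity assumptions, they also obtained the H\"older continuity of $\cJ_2$, and pointed out that their result may not be sharp. It rests on a stability theorem for Wasserstein barycenters \cite[Theorem 1.5]{CDM1}, whose exponent is $1/6$. One could use instead the recent stability estimates for Brenier maps \cite{Me,OAI,LM,WW}, but for these maps the best uniform exponent with respect to $\cW_2$ is $1/3$ \cite{OAI}. To our knowledge, the optimal exponents were not known for $d\ge 2$, apart from the non-expansiveness of $\cI_2$ in $\mu$.

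The present paper identifies them. When $\nu$ has a density $f$, we set
$$\kappa(\nu)=\sum_{i=1}^d\int_{\R^{d-1}}\Big(\esssup_{y_i\in\R}f(y)\Big)\prod_{k\ne i}dy_k,$$
and $\kappa(\nu)=\infty$ otherwise. This quantity is at most $dM(2R)^{d-1}$ when $f\le M1_{[-R,R]^d}$, and it is finite for non-degenerate Gaussian laws. Let us call the pair $(\mu,\nu)$ \emph{regular} when $\mu$ is compactly supported and $\kappa(\nu)<\infty$. No lower bound on $f$ and no condition on the shape of its support is involved. For $d\ge2$, the optimal exponents are the following.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c||c|c}
 & in $\mu$ & in $\nu$ & in $\mu$, $\rho=2$ & in $\nu$, $\rho=2$\\ \hline
$\cI_\rho$, arbitrary pair & $\frac\rho2\wedge\frac2\rho$ & $\frac1{\rho\vee2}$ & $1$ & $\frac12$\\
$\cI_\rho$, regular pair & $\frac\rho2\wedge\frac2\rho$ & $\frac{\rho\wedge2}{\rho+1}$ & $1$ & $\frac23$\\
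$\cJ_\rho$, regular pair & $\frac1{\rho\vee2}$ & $\frac1{\rho+1}$ & $\frac12$ & $\frac13$
\end{tabular}
\end{center}

\noindent Optimality refers to estimates whose constants depend only on bounds on the data. Without a bound on the density of $\nu$, the forward projection has no uniform modulus of continuity (Remark \ref{rknomod}).

In the first section, we describe both projections by means of one convex potential. In the second section, we prove an inequality comparing two pairs of measures, and deduce the first line of the table. This inequality contains a non-negative duality gap, which the usual argument for projections on convex sets discards.

In the third section, we use this gap to obtain the last two lines of the table. Only the reference pair has to be regular, so that the perturbed measures may be empirical ones. We also treat unbounded supports. In particular, if $\nu$ is compactly supported with $\kappa(\nu)<\infty$, then $\cJ_2(\nu,\cdot)$ is H\"older continuous with exponent $2/5$ on the bounded subsets of $\cP_2(\R^d)$.

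In the fourth section, we show by explicit examples that all the exponents of the table, and the exponent $2/5$, are optimal.

\medskip
{\bf Notation:}
\begin{itemize}
\item We set $\rho'=\frac\rho{\rho-1}$, $p=\rho\wedge2$ and $q=\rho\vee2$, so that $pq=2\rho$.
\item For $z\in\R^d$, $j(z)=|z|^{\rho-2}z$, with $j(0)=0$. The inverse map is $j^{-1}(u)=|u|^{\rho'-2}u$.
\item $\cL(X)$ is the law of $X$. For $X\sim\mu$ and $r\in[1,\infty]$, $m(\mu)=\E[X]$ and $M_r(\mu)=\|X\|_r$. The probability space is enlarged whenever needed.
\item $\psi^*$ and $\partial\psi$ are the Legendre transform and the subdifferential of $\psi$.
\item For two pairs $(\mu,\nu)$ and $(\tmu,\tnu)$, we write $\eps_\mu=\cW_\rho(\mu,\tmu)$, $\eps_\nu=\cW_\rho(\nu,\tnu)$ and
$$\Delta=\cW_\rho(\mu,\cI_\rho(\mu,\nu))+\cW_\rho(\tmu,\cI_\rho(\tmu,\tnu)).$$
\item The positive constants $c$ and $C$ may change from line to line.
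\end{itemize}

\section{A common description of the two projections}

Let $\mu,\nu\in\cP_\rho(\R^d)$. With a pair $(X,Y)$ such that $X\sim\mu$ and $Y\sim\nu$, we associate
$$P=\E[Y|X],\qquad Z=X-P,\qquad U=j(Z).$$
Note that $\|U\|_{\rho'}=\|Z\|_\rho^{\rho-1}$ and $\E[U\cdot Y]=\E[U\cdot P]$. We say that $(X,Y)$ is \emph{optimal, with potential $\psi$}, when $\psi:\R^d\to\R\cup\{+\infty\}$ is proper, convex and lower semicontinuous, and $U\in\partial\psi(Y)$ a.s. This amounts to $\psi(Y)+\psi^*(U)=U\cdot Y$ a.s. Since $\psi$ and $\psi^*$ have affine minorants, $\psi(Y)$ and $\psi^*(U)$ are then integrable.

The next proposition is essentially known, see \cite{ACJ} and, for $\rho=2$, \cite{GJ,KR}. We prove it in the form needed below.

\begin{proposition}\label{propstruct}
\begin{enumerate}
\item[(i)] If $(X,Y)$ is optimal, then $\cL(P)=\cI_\rho(\mu,\nu)$, $\cL(Y+Z)$ is a forward projection, and $\|Z\|_\rho$ is equal to the value \eqref{fb}.
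\item[(ii)] Every forward projection is the law of $Y+Z$ for some optimal pair $(X,Y)$.
\item[(iii)] If $(X,Y)$ is optimal, then $\|Z\|_r\le CM_r(\mu)+|m(\nu)|$ for all $r\in[1,\infty]$, where $C$ depends only on $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D$ be the value \eqref{fb}. For any pair $(X,Y)$, we have $\E[Y+Z|X]=X$, and Jensen's inequality gives $\cL(P)\le_{cx}\nu$ and $\mu\le_{cx}\cL(Y+Z)$. Hence $\|Z\|_\rho\ge D$, and both laws are projections in case of equality.

(i) Let $P'\sim\cI_\rho(\mu,\nu)$ satisfy $\|X-P'\|_\rho=D$. As $\psi$ is an increasing limit of finite maxima of affine functions, $\E[\psi(P')]\le\E[\psi(Y)]$. Therefore
$$\E[U\cdot P']\le\E[\psi(Y)+\psi^*(U)]=\E[U\cdot P].$$
By convexity of $|\cdot|^\rho$, we get $D^\rho\ge\|Z\|_\rho^\rho+\rho\,\E[U\cdot(P-P')]\ge\|Z\|_\rho^\rho$.

(ii) Let $\eta$ be a forward projection. By Strassen's theorem \cite{St} and gluing, there are $X\sim\mu$, $W\sim\eta$ and $Y\sim\nu$ with $\E[W|X]=X$ and $\|W-Y\|_\rho=D$. Then $Z=\E[W-Y|X]$ and $D\le\|Z\|_\rho\le\|W-Y\|_\rho=D$. The strict convexity of $|\cdot|^\rho$ forces $W=Y+Z$.

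Let now $Y'\sim\nu$ and $s\in[0,1]$. The law of $(1-s)P+sY'$ is dominated by $\nu$, so that $\|Z-s(Y'-P)\|_\rho\ge\|Z\|_\rho$. Differentiating at $s=0$, we obtain $\E[U\cdot Y']\le\E[U\cdot Y]$. Thus $\cL(Y,U)$ is an optimal coupling for the cost $-y\cdot u$, which is bounded in absolute value by the integrable function $|y|^\rho+|u|^{\rho'}$. Such a coupling is carried by a cyclically monotone set \cite[Theorem 5.10]{Vi}, hence by the graph of the subdifferential of a proper lower semicontinuous convex function \cite[Theorem 24.8]{Ro}.

(iii) By Jensen's inequality, $\E[\psi(P)+\psi^*(U)-U\cdot P]\le0$, so that $U\in\partial\psi(P)$ a.s. If $(X',P',Z',U')$ is an independent copy of $(X,P,Z,U)$, the monotonicity of $\partial\psi$ gives $(U-U')\cdot(P-P')\ge0$. Hence $(U-U')\cdot(Z-Z')\le|U-U'||X-X'|$, and Lemma \ref{lemj} yields $|Z-Z'|\le C|X-X'|$. We conclude with $\|Z-\E[Z]\|_r\le\|Z-Z'\|_r$ and $\E[Z]=m(\mu)-m(\nu)$.
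\end{proof}

\begin{remark}
Assume moreover that $\mu$ and $\nu$ have finite second moments. As $Y-P$ is centered and uncorrelated with $Z$, Proposition \ref{propstruct} shows that the covariance matrices of the backward projection and of any forward projection satisfy
$$\Sigma_\cI+\Sigma_\cJ=\Sigma_\mu+\Sigma_\nu.$$
The equality of the traces is noted in \cite[Remark 4.2]{AJ}, for $d=1$ and for Gaussian laws with $\rho=2$.
\end{remark}

\section{Regularity of $\cI_\rho(\mu,\nu)$ for arbitrary measures}\label{secgen}

\begin{theorem}\label{thmgen}
There is a constant $C$, depending only on $\rho$, such that for all $\mu,\nu,\tmu,\tnu\in\cP_\rho(\R^d)$,
$$\cW_\rho(\cI_\rho(\mu,\nu),\cI_\rho(\tmu,\tnu))\le\eps_\mu+C\Delta^{1-\frac pq}\eps_\mu^{\frac pq}+C\Delta^{1-\frac1q}\eps_\nu^{\frac1q}.$$
\end{theorem}

For $\rho=2$, one recovers the exponents of \cite{AJ,KKN}. For $\rho\ne2$, the exponent $p/q$ is the classical one for metric projections in $L^\rho$ \cite{Bj}, and the proof adapts the usual uniform convexity argument.

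The following construction is used here and in the next section. Let $(X,Y)$ and $(\tilde X,\tilde Y)$ be optimal pairs for $(\mu,\nu)$ and $(\tmu,\tnu)$, with potentials $\psi$ and $\tilde\psi$. Let $\sigma$ be a $\cW_\rho$-optimal coupling of $\nu$ and $\tnu$. By gluing, we realize these pairs within a Markov chain $(\tilde V,Y,X,\tilde X,\tilde Y,V)$ such that
$$\|X-\tilde X\|_\rho=\eps_\mu,\qquad (Y,\tilde V)\sim\sigma,\qquad (V,\tilde Y)\sim\sigma.$$
Thus $V\sim\nu$, $\tilde V\sim\tnu$, $\E[Y|X,\tilde X]=P$, $\E[\tilde Y|X,\tilde X]=\tilde P$ and $\Delta=\|Z\|_\rho+\|\tilde Z\|_\rho$. We introduce the finite and non-negative quantities
$$G=\E[\psi(V)+\psi^*(U)-U\cdot V],\qquad \cE=\E[(U-\tilde U)\cdot(Z-\tilde Z)].$$

\begin{lemma}\label{lemenergy}
$G+\cE\le\E[(U-\tilde U)\cdot(X-\tilde X)]+\E[\tilde U\cdot(Y-\tilde V)]-\E[U\cdot(V-\tilde Y)]$.
\end{lemma}

\begin{proof}
Since $\E[\psi(V)]=\E[\psi(Y)]$ and $U$ is a function of $X$,
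$$G=\E[U\cdot(Y-V)]=\E[U\cdot(P-\tilde P)]-\E[U\cdot(V-\tilde Y)].$$
In the same way,
$$0\le\E[\tilde\psi(\tilde V)+\tilde\psi^*(\tilde U)-\tilde U\cdot\tilde V]=\E[\tilde U\cdot(\tilde P-P)]+\E[\tilde U\cdot(Y-\tilde V)].$$
We add these relations and use $P-\tilde P=(X-\tilde X)-(Z-\tilde Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgen}]
In Lemma \ref{lemenergy}, we bound the first term by \eqref{young} and the other two by H\"older's inequality. This gives
\begin{equation}\label{crude}
G+\tfrac12\cE\le C\Delta^{\rho-p}\eps_\mu^p+2\Delta^{\rho-1}\eps_\nu.
\end{equation}
On the other hand, by Proposition \ref{propstruct} (i) and \eqref{coerc},
\begin{equation}\label{IbyE}
\cW_\rho(\cI_\rho(\mu,\nu),\cI_\rho(\tmu,\tnu))\le\eps_\mu+\|Z-\tilde Z\|_\rho\le\eps_\mu+C(\Delta^{q-\rho}\cE)^{1/q}.
\end{equation}
The conclusion follows.
\end{proof}

\section{Regularity of $\cI_\rho(\mu,\nu)$ and $\cJ_\rho(\nu,\mu)$ when $\kappa(\nu)<\infty$}

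Throughout this section, $\mu,\nu,\tmu,\tnu\in\cP_\rho(\R^d)$ satisfy $\eps_\mu\le1$ and $\eps_\nu\le1$, and $\tilde\cJ$ is any forward projection of $\tnu$ on the measures dominating $\tmu$. Nothing else is assumed about $\tmu$ and $\tnu$. The constants depend only on $d$, $\rho$ and the parameters $r$ and $R$ below. Here is the main estimate of the paper.

\begin{theorem}\label{thmreg}
Let $r\in(\rho,\infty]$ and assume that $M_r(\mu)+|m(\nu)|+\kappa(\nu)\le R$. If $r=\infty$, then
\begin{align}
\cW_\rho(\cI_\rho(\mu,\nu),\cI_\rho(\tmu,\tnu))&\le C\Big(\eps_\mu^{\frac pq}+\eps_\nu^{\frac p{\rho+1}}\Big),\label{mainI}\\
\cW_\rho(\cJ_\rho(\nu,\mu),\tilde\cJ)&\le C\Big(\eps_\mu^{\frac1q}+\eps_\nu^{\frac1{\rho+1}}\Big).\label{mainJ}
\end{align}
More generally, let $\vartheta=\frac{r-\rho}{2r-\rho+1}$, with $\vartheta=\frac12$ if $r=\infty$, and $\gamma=(1-\vartheta/\rho')^{-1}$. Then the left-hand sides of \eqref{mainI} and \eqref{mainJ} are respectively bounded by
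$$C(\eps_\mu^p+\eps_\nu^\gamma)^{1/q}\qquad\mbox{and}\qquad C(\eps_\mu^p+\eps_\nu^\gamma)^{\vartheta/\rho}.$$
\end{theorem}

When $\nu$ is compactly supported, no additional moment of $\mu$ is needed in the quadratic case.

\begin{theorem}\label{thmmom}
Let $\rho=2$, $r\in[2,\infty)$, and assume that $M_r(\mu)+M_\infty(\nu)+\kappa(\nu)\le R$. Then
$$\cW_2(\cJ_2(\nu,\mu),\tilde\cJ)\le C\Big(\eps_\mu^{\frac r{2r+1}}+\eps_\nu^{\frac r{4r+2}}\Big).$$
\end{theorem}

\begin{remark}
\begin{itemize}
\item For $\rho=2$, Theorem \ref{thmreg} gives the exponent $\frac{2r-1}{3r}$ for $\cI_2$ in $\nu$. It exceeds $1/2$ as soon as $r>2$.
\item If $\mu$ and $\nu$ are Gaussian and $\nu$ is non-degenerate, Theorem \ref{thmreg} applies for every finite $r>\rho$. The projections described in \cite[Theorem 4.1]{AJ} are therefore stable under arbitrary perturbations, with any exponents smaller than those of \eqref{mainI} and \eqref{mainJ}.
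\item For $r<\infty$, we prove optimality only for the exponent $\frac r{2r+1}$ of Theorem \ref{thmmom}.
\end{itemize}
\end{remark}

Both proofs rely on the next lemma, by which the duality gap controls the distance to the gradient. Estimates of this kind stem from the quantitative study of the singularities of convex functions in \cite{CDM2}, and variants of them are used in \cite{Me,Fo,WW}. We give a direct proof of the truncated version that we need.

\begin{lemma}\label{lemgap}
Let $\psi$ be proper, convex and lower semicontinuous, and let $V\sim\nu$ with $\kappa(\nu)<\infty$. Let $U$ be a random vector such that $\Gamma=\psi(V)+\psi^*(U)-U\cdot V$ has a finite expectation $G$. Then $U^*=\nabla\psi(V)$ is a.s.\ well defined and, for all $\Lambda>0$,
$$\E\big[|U-U^*|\,1_{\{|U|\vee|U^*|\le\Lambda\}}\big]\le\sqrt{8d\,\kappa(\nu)\Lambda G}.$$
\end{lemma}

\begin{proof}
We have $\psi(V)<\infty$ a.s., the boundary of the convex set $\{\psi<\infty\}$ is Lebesgue negligible, and $\psi$ is differentiable almost everywhere in its interior. Hence $U^*$ is well defined.

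We may assume that $A=\{|U|\vee|U^*|\le\Lambda\}$ has positive probability. Then the function $\varphi(y)=\sup_{|u|\le\Lambda}(u\cdot y-\psi^*(u))$ is finite, convex, $\Lambda$-Lipschitz and not larger than $\psi$. On $A$, the choices $u=U$ and $u=U^*$ show that for $t>0$ and $e\in\R^d$,
$$\varphi(V+te)\ge\psi(V)-\Gamma+tU\cdot e,\qquad \varphi(V-te)\ge\psi(V)-tU^*\cdot e.$$
We add these inequalities, use $\psi(V)\ge\varphi(V)$, and take $e=\pm e_i$, where $(e_i)$ is the canonical basis. We get
$$t\,|U_i-U_i^*|\,1_A\le\Gamma+\Phi_i(V),\quad\mbox{where }\Phi_i(y)=\varphi(y+te_i)+\varphi(y-te_i)-2\varphi(y)\ge0.$$
The second derivative of a convex and $\Lambda$-Lipschitz function $g:\R\to\R$ is a measure with mass at most $2\Lambda$, and
$$g(v+t)+g(v-t)-2g(v)=\int(t-|w-v|)^+g''(dw).$$
Hence $\int_\R\Phi_i(y)\,dy_i\le2\Lambda t^2$ on each line parallel to $e_i$, and $\sum_i\E[\Phi_i(V)]\le2\Lambda t^2\kappa(\nu)$. Thus $\E[|U-U^*|1_A]\le dG/t+2\Lambda\kappa(\nu)t$, and we minimize over $t$.
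\end{proof}

We now use the construction of Section \ref{secgen}. By Proposition \ref{propstruct} (ii), we may choose $(\tilde X,\tilde Y)$ such that $\tilde\cJ=\cL(\tilde Y+\tilde Z)$. Since $\nu$ is absolutely continuous, $U=\nabla\psi(Y)$ a.s. We set
$$U^*=\nabla\psi(V),\qquad Z^*=j^{-1}(U^*).$$
Then
\begin{equation}\label{samelaw}
\cL(V,\tilde Y,Z^*)=\cL(Y,\tilde V,Z),\qquad\mbox{and in particular}\qquad\cJ_\rho(\nu,\mu)=\cL(V+Z^*).
\end{equation}
Under the assumptions of either theorem, $\|Z^*\|_r=\|Z\|_r\le C$ by Proposition \ref{propstruct} (iii). Moreover $\Delta\le2R+2$, because $\delta_{m(\nu)}\le_{cx}\nu$ and $\delta_{m(\tnu)}\le_{cx}\tnu$.

\begin{proof}[Proof of Theorem \ref{thmreg}]
We first check that
\begin{equation}\label{gapest}
\|U-U^*\|_{\rho'}^{\rho'}+\|Z-Z^*\|_\rho^\rho\le CG^\vartheta.
\end{equation}
Let $K>0$ and $A=\{|Z|\vee|Z^*|\le K\}=\{|U|\vee|U^*|\le K^{\rho-1}\}$. On $A$, we have $|U-U^*|^{\rho'}\le CK|U-U^*|$ and, by Lemma \ref{lemj},
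$$|Z-Z^*|^\rho\le(|Z|+|Z^*|)^{\rho-1}|Z-Z^*|\le CK|U-U^*|.$$
By Lemma \ref{lemgap}, the contribution of $A$ to the left-hand side of \eqref{gapest} is at most $CK^{\frac{\rho+1}2}G^{\frac12}$. If $r=\infty$, we take for $K$ an upper bound of $\|Z\|_\infty$ and \eqref{gapest} follows. If $r<\infty$, the contribution of $A^c$ is at most $C\,\E[(|Z|\vee|Z^*|)^\rho1_{A^c}]\le CK^{\rho-r}$. We then take $K=G^{-1/(2r-\rho+1)}$, or let $K\to\infty$ if $G=0$.

We next exploit a cancellation between the last two terms of Lemma \ref{lemenergy}. By \eqref{samelaw}, $\E[U\cdot(Y-\tilde V)]=\E[U^*\cdot(V-\tilde Y)]$. The lemma can thus be written
$$G+\cE\le\E[(U-\tilde U)\cdot(X-\tilde X-Y+\tilde V)]+\E[(U^*-U)\cdot(V-\tilde Y)].$$
We bound the first term by \eqref{young}, and the second one by H\"older's inequality and \eqref{gapest}:
$$G+\tfrac12\cE\le C(\eps_\mu+\eps_\nu)^p+CG^{\vartheta/\rho'}\eps_\nu.$$
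By Young's inequality, the last term is at most $\frac12G+C\eps_\nu^\gamma$. Since $\gamma\le\frac{2\rho}{\rho+1}\le p$, we obtain
$$G+\cE\le C\eps,\qquad\mbox{where }\eps=\eps_\mu^p+\eps_\nu^\gamma\le2.$$
As $\gamma\le p\le q$, we also have $\eps_\mu+\eps_\nu\le C\eps^{1/q}$. The bound $C\eps^{1/q}$ for the backward projections now follows from \eqref{IbyE}. For the forward projections, \eqref{samelaw}, \eqref{gapest} and \eqref{coerc} give
$$\cW_\rho(\cJ_\rho(\nu,\mu),\tilde\cJ)\le\|V-\tilde Y\|_\rho+\|Z^*-Z\|_\rho+\|Z-\tilde Z\|_\rho\le C\big(\eps^{\vartheta/\rho}+\eps^{1/q}\big),$$
and $\vartheta/\rho\le\frac1{2\rho}\le\frac1q$. When $r=\infty$, we have $\gamma=\frac{2\rho}{\rho+1}$, and these bounds are \eqref{mainI} and \eqref{mainJ} because $pq=2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmom}]
Here $U=Z$, $U^*=Z^*$ and, by \eqref{crude}, $G+\cE\le C(\eps_\mu^2+\eps_\nu)$. By Lemma \ref{lemgap} and Markov's inequality,
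$$\xi:=\E[1\wedge|Z-Z^*|]\le C\inf_{\Lambda>0}\big(\sqrt{\Lambda G}+\Lambda^{-r}\big)\le CG^{\frac r{2r+1}}.$$
This does not control $\|Z-Z^*\|_2$, so we change the coupling where $Z$ and $Z^*$ are far apart. Partition $\R^d$ into unit cubes. If the grid is shifted uniformly at random, two points $z$ and $z^*$ fall in different cubes with probability at most $\sqrt d\,(1\wedge|z-z^*|)$. We may thus fix a grid for which the event $B$ that $Z$ and $Z^*$ lie in the same cube satisfies $\PP(B^c)\le\sqrt d\,\xi$.

On $B$, we couple $V+Z$ with $V+Z^*$, at a cost $\E[|Z-Z^*|^21_B]\le d\,\xi$. Since $Z$ and $Z^*$ have the same law, the events $B^c\cap\{Z\in Q\}$ and $B^c\cap\{Z^*\in Q\}$ have the same probability for each cube $Q$. The law of $V+Z$ on the first event and the law of $V+Z^*$ on the second one are carried by a common set of diameter at most $\sqrt d+2R$, and we couple them arbitrarily. Altogether, $\cW_2^2(\cL(V+Z),\cJ_2(\nu,\mu))\le C\xi$. We conclude with $\cW_2(\cL(V+Z),\tilde\cJ)\le\eps_\nu+\cE^{1/2}$.
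\end{proof}

\section{Optimality of the exponents}

In this section, $d\ge2$ and $\lambda$ is the uniform law on $[-1,1]^d$.

\begin{theorem}\label{thmsharp}
Let $\rho\in(1,\infty)$. For each of the following inequalities, there are a constant $c>0$ and a family of probability measures, supported in a fixed ball, along which the inequality holds and its right-hand side is positive and tends to $0$:
\begin{align*}
\mathrm{(a)}&&\cW_\rho(\cI_\rho(\mu,\nu),\cI_\rho(\mu,\tnu))&\ge c\,\cW_\rho(\nu,\tnu)^{1/q},\\
\mathrm{(b)}&&\cW_\rho(\cI_\rho(\mu,\lambda),\cI_\rho(\tmu,\lambda))&\ge c\,\cW_\rho(\mu,\tmu)^{p/q},\\
\mathrm{(c)}&&\cW_\rho(\cI_\rho(\mu,\lambda),\cI_\rho(\mu,\tnu))&\ge c\,\cW_\rho(\lambda,\tnu)^{p/(\rho+1)},\\
\mathrm{(d)}&&\cW_\rho(\cJ_\rho(\lambda,\mu),\cJ_\rho(\lambda,\tmu))&\ge c\,\cW_\rho(\mu,\tmu)^{1/q},\\
\mathrm{(e)}&&\cW_\rho(\cJ_\rho(\lambda,\mu),\cJ_\rho(\tnu,\mu))&\ge c\,\cW_\rho(\lambda,\tnu)^{1/(\rho+1)}.
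\end{align*}
Moreover, $\mu$ and $\tmu$ have at most five atoms, and $\frac12\lambda\le\tnu\le\frac32\lambda$ in {\rm(c)} and {\rm(e)}.
\end{theorem}

\begin{proposition}\label{propsharpmom}
Let $r\in[2,\infty)$. There are $R,c>0$ and a sequence of triples $(\mu,\tmu,\nu)$ with $M_r(\mu)+M_r(\tmu)+M_\infty(\nu)+\kappa(\nu)\le R$ and $0<\cW_2(\mu,\tmu)\to0$, along which
$$\cW_2(\cJ_2(\nu,\mu),\cJ_2(\nu,\tmu))\ge c\,\cW_2(\mu,\tmu)^{\frac r{2r+1}}.$$
\end{proposition}

\subsection{Measures whose projections are explicit}

\begin{lemma}\label{lemcells}
Let $\nu=\nu_1+\dots+\nu_n\in\cP_\rho(\R^d)$, where $\nu_k$ is a non-negative measure with mass $m_k>0$ and barycenter $b_k$. Let $\psi:\R^d\to\R$ be convex and let $z_k\in\R^d$ satisfy $j(z_k)\in\partial\psi(y)$ for $\nu_k$-a.e.\ $y$. Assume that the points $x_k=b_k+z_k$ are distinct, and set $\mu=\sum_km_k\delta_{x_k}$. Then $\cI_\rho(\mu,\nu)=\sum_km_k\delta_{b_k}$, and the sum of the translates of the $\nu_k$ by the $z_k$ is a forward projection.
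\end{lemma}

\begin{proof}
A pair $(X,Y)$ with law $\sum_k\delta_{x_k}\otimes\nu_k$ is optimal, with $P=b_k$ and $Z=z_k$ on $\{X=x_k\}$. We apply Proposition \ref{propstruct} (i).
\end{proof}

We call $\nu_k$ a \emph{cell}, $z_k$ its \emph{shift} and $x_k$ its \emph{atom}. A cell described by a set is the restriction of $\nu$ to this set. The atoms are plainly distinct in all the examples below.

It is enough to work with $d=2$. For larger $d$, one takes the product of each cell with the uniform law on $[-1,1]^{d-2}$, and lets $\psi$ depend on the first two coordinates only. The upper bounds on $\eps_\mu$ and $\eps_\nu$ are unchanged. The lower bounds persist, because the projection on these two coordinates is $1$-Lipschitz.

To separate two forward projections, we use a thin cell whose shape changes while its mass does not. This device also appears in the counterexample for Brenier maps in \cite{OAI}. Here the barycenter of the cell must be preserved as well. Let $h(v)=|v|-\frac12$, so that $\int_0^1h=0$ and $\int_0^1vh(v)dv=\frac1{12}$. For small $t>0$ and $i\in\{0,1\}$, let
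$$T_i=\{y\in[-1,1]^2:\ y_1>1-t+i\,t\,h(y_2)\}.$$
Both sets have $\lambda$-mass $t/2$ and a barycenter of the form $(1+O(t),0)$, whereas
\begin{equation}\label{thin}
\int_{T_0}|y_2|\,d\lambda-\int_{T_1}|y_2|\,d\lambda=\frac t{24}.
\end{equation}
By H\"older's inequality, if $F$ is Lipschitz and vanishes outside a Borel set $S$, then
\begin{equation}\label{test}
\Big|\int F\,d(\eta-\tilde\eta)\Big|\le\mathrm{Lip}(F)\,\big(\eta(S)+\tilde\eta(S)\big)^{1/\rho'}\cW_\rho(\eta,\tilde\eta).
\end{equation}
The choice $F(w)=(1\wedge2(w_1-a)^+)(2\wedge|w_2|)$ gives the following criterion.

\begin{lemma}\label{lemthin}
Let $\eta$ and $\tilde\eta$ be compactly supported probability measures on $\R\times[-2,2]$ depending on $t$. Assume that, for some $a\in\R$, they do not charge $\{a<w_1<a+\frac12\}$, they give mass $O(t)$ to $\{w_1>a\}$, and $\int_{\{w_1>a\}}|w_2|\,d(\eta-\tilde\eta)=\frac t{24}+o(t)$. Then $\cW_\rho(\eta,\tilde\eta)\ge c\,t^{1/\rho}$ for small $t$.
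\end{lemma}

\subsection{Proof of Theorem \ref{thmsharp}}

The parameters $s$, $\theta$ and $t$ tend to $0^+$. The projections are computed by Lemma \ref{lemcells}.

\medskip\noindent{\bf Inequality (a) for $\rho\le2$.}
Let $\mu=\frac12(\delta_{e_1}+\delta_{-e_1})$, $\nu=\frac12(\delta_{se_2}+\delta_{-se_2})$ and $\tnu=\frac12(\delta_v+\delta_{-v})$ with $v=(2s^2,s)$. Two cells equal to $\nu/2$, with shifts $\pm e_1$ and $\psi(y)=|y_1|$, give $\cI_\rho(\mu,\nu)=\delta_0$. Since $(e_1-v)\cdot v=s^2-4s^4>0$, the cells $\frac12\delta_{\pm v}$, with shifts $\pm(e_1-v)$ and $\psi(y)=|j(e_1-v)\cdot y|$, give $\cI_\rho(\mu,\tnu)=\tnu$. The two projections are at distance at least $s$, while $\eps_\nu\le2s^2$.

\medskip\noindent{\bf Inequality (a) for $\rho\ge2$.}
Let $a=2s^\rho$ and
$$\mu=\tfrac12\delta_{e_1}+\tfrac14(\delta_{se_2}+\delta_{-se_2}),\quad\nu=\tfrac12\delta_0+\tfrac14(\delta_{se_2}+\delta_{-se_2}),\quad\tnu=\tfrac12\delta_0+\tfrac14(\delta_{(a,s)}+\delta_{(a,-s)}).$$
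The three atoms of $\nu$, with shifts $e_1,0,0$ and $\psi(y)=y_1^+$, give $\cI_\rho(\mu,\nu)=\nu$. For $\tnu$, we take the cell $\frac14(\delta_{(a,s)}+\delta_{(a,-s)})$ with shift $(1-a)e_1$, and two cells $\frac14\delta_0$ with shifts $\pm se_2$. The function $\psi(y)=\max\{(1-a)^{\rho-1}y_1,s^{\rho-1}|y_2|\}$ is suitable because $(1-a)^{\rho-1}a\ge s^\rho$. Hence $\cI_\rho(\mu,\tnu)$ is carried by the horizontal axis. Its distance to $\nu$ is at least $2^{-1/\rho}s$, while $\eps_\nu\le2s^\rho$.

\medskip\noindent{\bf Inequality (b) for $\rho\ge2$.}
The following notation will also serve for (c), with any $\rho$. Let $a=\frac12\theta^{\frac{q-2}{q-1}}$ and $\xi=\theta/a=2\theta^{\frac1{q-1}}$. Then $\theta=o(a)$ and $a^{1/\rho}\xi\ge\theta^{2/q}$. For $\beta=O(\theta)$, let
$$\ell_\beta(y)=y_1-1+2a-\beta y_2,\qquad H_\beta^\pm=\{\pm\ell_\beta>0\}.$$
Direct integration gives
$$\lambda(H^+_\beta)=a,\qquad\int_{H_\beta^+}y_2\,d\lambda=-\frac\beta6,\qquad\int_{H_\beta^+}y_1\,d\lambda=\int_{H_0^+}y_1\,d\lambda-\frac{\beta^2}{12}.$$
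Shifts $z^\pm$ are admissible for the cells $H_\beta^\pm$ as soon as $j(z^+)-j(z^-)=k(1,-\beta)$ with $k>0$: one takes $\psi(y)=j(z^-)\cdot y+k\,\ell_\beta(y)^+$.

We define $\mu$ by $\beta=0$, $z^+=0$ and $z^-=-e_1$. We define $\tmu$ by $\beta=-6\theta$, $\tilde z^+=-\xi e_2$ and $j(\tilde z^-)=j(\tilde z^+)-(1,-\beta)$. Since $|j(\tilde z^+)|=2^{\rho-1}\theta$, we have $\tilde z^-=-e_1+O(\theta)$. The barycenter of $H_\beta^+$ has ordinate $\xi$, which $\tilde z^+$ cancels. Hence both atoms move by $O(\theta)$, and $\eps_\mu=O(\theta)$.

Now $\cI_\rho(\mu,\lambda)$ is carried by the horizontal axis, while $\cI_\rho(\tmu,\lambda)$ has an atom of mass $a$ at height $\xi$. Their distance is at least $a^{1/\rho}\xi\ge\theta^{2/\rho}$.

\medskip\noindent{\bf Inequality (c).}
Let
$$\tilde z^+=1_{\{\rho<2\}}e_1-\xi e_2,\qquad\tilde z^-=-e_1+\frac\theta{1-a}e_2.$$
Then $j(\tilde z^+)=1_{\{\rho<2\}}e_1+O(\theta)$ has a negative ordinate and $j(\tilde z^-)=-e_1+O(\theta)$ has a positive one. Their difference is thus a positive multiple of $(1,-\beta)$, with $0<\beta=O(\theta)$. Let $\tau=12\theta+2\beta$ and
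$$\tnu(dy)=\Big(1+\tfrac12\,y_2\sgn(\ell_\beta(y))\,1_{\{|\ell_\beta(y)|<\tau\}}\Big)\lambda(dy).$$
One passes from $\lambda$ to $\tnu$ by moving mass horizontally inside a strip of width $2\tau$, so that $\eps_\nu^\rho=O(\theta^{\rho+1})$. Moreover $\tnu(H_\beta^+)=a$ and $\int_{H^\pm_\beta}y_2\,d\tnu=\pm(\frac\tau{12}-\frac\beta6)=\pm\theta$.

Let $\mu$ be given by the cells $H^\pm_\beta$ of $\tnu$ and the shifts $\tilde z^\pm$. Its atoms $x^\pm$ lie on the horizontal axis, and $\cI_\rho(\mu,\tnu)$ has an atom of mass $a$ at height $\xi$. Let $b^\pm$ be the barycenters of the cells $H_0^\pm$ of $\lambda$. The vectors $x^\pm-b^\pm$ are horizontal and tend to $1_{\{\rho<2\}}e_1$ and $-e_1$, so that they are admissible shifts for these cells. Hence $\cI_\rho(\mu,\lambda)$ is carried by the horizontal axis. The distance between the two projections is at least $\theta^{2/q}\ge c\,\eps_\nu^{p/(\rho+1)}$.

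\medskip\noindent{\bf Inequality (e).}
We take $\psi(y)=(1-t-y_1)^+$, the cell $T_0$ with shift $0$, and its complement with shift $-e_1$. Let
$$\tnu(dy)=\Big(1+h(y_2)\big(1_{\{1-2t<y_1<1-t\}}-1_{\{y_1>1-t\}}\big)\Big)\lambda(dy).$$
As above, $\eps_\nu^\rho=O(t^{\rho+1})$. Since $h$ is even with mean zero on $[-1,1]$, each cell has the same mass and the same barycenter under $\lambda$ and under $\tnu$. Both measures therefore lead to the same $\mu$. As $\int_{T_0}|y_2|\,d(\lambda-\tnu)=t/24$, Lemma \ref{lemthin} with $a=\frac14$ shows that the forward projections are at distance at least $c\,t^{1/\rho}$.

\medskip\noindent{\bf Inequality (d) for $\rho\ge2$.}
For $i\in\{0,1\}$, let $\psi_i(y)=(1-t-y_1+i\,t\,h(y_2))^+$. We take the cell $T_i$ with shift $0$, and the upper and lower halves of its complement with shifts $j^{-1}(-1,\pm it)$. This defines $\mu$ for $i=0$ and $\tmu$ for $i=1$. The three masses do not depend on $i$ and the atoms move by $O(t)$, so that $\eps_\mu=O(t)$. By \eqref{thin} and Lemma \ref{lemthin} with $a=\frac14$, the forward projections are at distance at least $c\,t^{1/\rho}$.

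\medskip\noindent{\bf Inequalities (b) and (d) for $\rho<2$.}
The idea is to perturb a narrow wedge with zero shift, and to arrange that the atoms of the large cells almost stay in place. Let $t=8s$ and $L=s^{2-\rho}$, so that $s=o(L)$ and $L=o(1)$. The function
$$\psi(y)=\max\big\{-y_1-Ly_2,\ 0,\ y_1-Ly_2+(y_1-1+t)^+\big\}$$
is affine on four regions of the square. From left to right, we call them $A_1$, $A_2=\{|y_1|<Ly_2\}$, $A_3$ and $T_0$. The gradients are $(-1,-L)$, $0$, $(1,-L)$ and $(2,-L)$. We split $A_3$ into the parts $A_3^+$ and $A_3^-$ lying above and below the line $y_2=g(y_1):=81s(2-3y_1)$. These five cells, with shifts $j^{-1}(\nabla\psi)$, define $\mu$.

Let now $\bar y=(y_1+52s,y_2)$, and let $u\in\R^2$ solve $u\cdot(185s-L,1)=-212s$ and $u\cdot(185s+L,1)=220s$. Then $|u|=O(s/L)=O(s^{\rho-1})$, hence $|j^{-1}(u)|=O(s)$. We set
$$\tilde\psi(y)=\max\Big\{-\bar y_1-(L+27s)y_2,\ \ u\cdot\bar y,\ \ \bar y_1-(L-27s)y_2+\max\{8s|y_2|,\,y_1-1+12s\}\Big\}.$$
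For $y_2>0$, the second of the three functions meets the first one on $\bar y_1=(185s-L)y_2$ and the third one on $\bar y_1=(185s+L)y_2$. For $y_2<0$, the first and third functions meet on $\bar y_1=-23sy_2$. Their common value there is $(L+4s)|y_2|$, which exceeds $u\cdot\bar y=O(s)|y_2|$. As $|u_1|<1$, the second function is thus nowhere maximal for $y_2<0$.

We therefore obtain regions $\tilde A_1,\tilde A_2,\tilde A_3$ and $T_1$. The interfaces between the $\tilde A_k$ are those between the $A_k$, moved to the right by
$$\omega(y_2)=-52s+185s\,y_2\ \mbox{ for }y_2>0,\qquad\omega(y_2)=-52s-23s\,y_2\ \mbox{ for }y_2<0.$$
We split $\tilde A_3$ into $\tilde A_3^\pm=\tilde A_3\cap\{\pm y_2>0\}$. These five cells, with shifts $j^{-1}(\nabla\tilde\psi)$, define $\tmu$.

To compare the cells, we use
\begin{gather*}
\int_0^1\omega=-\int_{-1}^0\omega=\int_0^1g=\frac{81s}2,\qquad\int_0^1vg(v)dv=0,\\
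\int_0^1v\omega(v)dv=\frac{107s}3,\qquad\int_{-1}^0v\omega(v)dv=\frac{55s}3.
\end{gather*}
Three modifications take place.
\begin{itemize}
\item The displacement $\omega$ concerns an area $O(s)$ on which $y_1=O(L)$, so that it changes the horizontal moments by $O(Ls)$.
\item Replacing $T_0$ by $T_1$ keeps the areas of the upper and lower parts of $A_3$. It changes their vertical moments by $\pm\frac t{12}=\pm\frac{2s}3$ and their horizontal moments by $O(s^2)$.
\item Replacing the line $y_2=g(y_1)$ by the horizontal axis adds the area $\frac{81s}2+O(s^2)$ to the upper part, which compensates the effect of $\omega$. It changes the first moments by $O(s^2)$.
\end{itemize}
The passage from the first configuration to the second one is thus described by the following table.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
 & $A_1$ & $A_3^+$ & $A_3^-$\\ \hline
area & $2+O(L)$ & $1+O(L)$ & $1+O(L)$\\
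change of area & $0$ & $O(s^2)$ & $O(s^2)$\\
change of $\int y\,dy$, up to $O(Ls)$ & $54s\,e_2$ & $-35s\,e_2$ & $-19s\,e_2$\\
change of gradient & $-27s\,e_2$ & $35s\,e_2$ & $19s\,e_2$
\end{tabular}
\end{center}

At the points $(\pm1,O(L))$, the derivative of $j^{-1}$ in the direction $e_2$ is $e_2+O(L)$. For each of these three cells, the changes of barycenter and of shift therefore cancel, and the atom moves by $O(Ls)$. The wedge and the thin cell keep their masses $L/4$ and $4s$, and their atoms move by $O(s)$. Consequently,
$$\eps_\mu^\rho=O\big((Ls)^\rho+s^2+Ls^\rho+s^{1+\rho}\big)=O(s^2).$$
The barycenter of $A_1$, whose mass tends to $\frac12$, moves by $27s+o(s)$ and stays at a distance of order one from the other barycenters. The backward projections are thus at distance at least $cs\ge c\,\eps_\mu^{\rho/2}$, which is (b).

The shift of the thin cell is $2^{1/(\rho-1)}e_1+O(L)$, where $2^{1/(\rho-1)}>2$, and the other shifts have norm at most $1+O(L)$. By \eqref{thin}, Lemma \ref{lemthin} applies with $a=\frac94$. The forward projections are thus at distance at least $cs^{1/\rho}\ge c\,\eps_\mu^{1/2}$, which is (d).\qed

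\begin{remark}\label{rknomod}
Some control of the density of $\nu$ is necessary for the forward projection. Let $\nu$ be uniform on $[-t,t]\times[-1,1]$ and $\tnu(dy)=(1+\sgn(y_1)h(y_2))\nu(dy)$. The cells $\{\pm y_1>0\}$, with shifts $\pm e_1$, give the same $\mu$ for both measures, and $\eps_\nu\le2t$. Yet the integrals of $|w_2|$ over $\{w_1>0\}$ under the two forward projections differ by $1/24$. By \eqref{test}, their distance does not tend to $0$ with $t$.
\end{remark}

\subsection{Proof of Proposition \ref{propsharpmom}}

We stack many thin cells. Let $N\to\infty$ be an integer and $t=N^{-r-1}$. The even function $\phi=20h^3-3h$ maps $[-1,1]$ into $[-1,1]$ and satisfies
$$\int_0^1\phi=\int_0^1h\phi=\int_0^1h^2\phi=0,\qquad\int_0^1h^3\phi=\frac1{140}.$$
Let $g_k=1+(-1)^k\phi$. We define $\nu$ by its density on $\R\times[-1,1]$. It is equal to $g_k(y_2)$ on $\{|y_1-2kt|<t\}$ for $1\le k\le N$, to $1$ on $\{-\frac1N<y_1<0\}$, to a normalizing constant on $\{-3<y_1<-2\}$, and to $0$ elsewhere. This density is bounded by $2$, so that $M_\infty(\nu)+\kappa(\nu)=O(1)$. For $i\in\{0,1\}$, let
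$$\psi_i(y)=\max\Big\{-y_1-1,\ \max_{0\le k\le N}\big(ky_1-k(k+1)t+i(N-k)\,t\,h(y_2)\big)\Big\}.$$
On the support of $\nu$, the first function is maximal exactly on the rectangle $\{-3\le y_1\le-2\}$, which we take as a cell with shift $-e_1$. Elsewhere, the function of index $k$ is maximal on a region $B_k$, and $B_{k-1}$ is separated from $B_k$ by the curve $y_1=(2k+ih(y_2))t$. We take $B_N$ as a cell with shift $Ne_1$. For $k<N$, we take the upper and lower halves of $B_k$ as cells, with shifts $(k,\pm i(N-k)t)$. This defines $\mu$ for $i=0$ and $\tmu$ for $i=1$. Their moments of order $r$ are $O(1+t\sum_{k\le N}k^r)=O(1)$.

When $i$ goes from $0$ to $1$, the density of the $y_2$-marginal of $\nu|_{B_k}$ changes by $thg_1$ if $k=0$, by $-thg_N$ if $k=N$, and by
\begin{equation}\label{change}
th(g_{k+1}-g_k)=-2(-1)^kt\,h\phi\qquad\mbox{if }1\le k<N.
\end{equation}
The masses of all the cells are therefore preserved. The ordinates of the barycenters are preserved for $1\le k<N$ because $\int_0^1vh(v)\phi(v)dv=0$, and for $k=N$ by symmetry. For $k\ge1$, the abscissae move by $O(t)$. The two halves of $B_0$ have masses of order $1/N$, so that their barycenters move by $O(Nt)$. Hence the atoms attached to the $B_k$ move by $O(Nt)$, and their total mass is $O(1/N)$. This gives $\eps_\mu^2=O(Nt^2)=O(N^{-2r-1})$.

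In both forward projections, the image of $B_k$ lies in $\{|w_1-k|\le\frac14\}$. Let $\chi$ be a Lipschitz function equal to $1$ on $[-\frac14,\frac14]$ and to $0$ outside $(-\frac12,\frac12)$, and let
$$F(w)=\big(1\wedge h(w_2)^2\big)\sum_{k=1}^{N-1}(-1)^k\chi(w_1-k).$$
The function $F$ is Lipschitz uniformly in $N$, and it vanishes outside a set to which both projections give mass $O(Nt)$. By \eqref{change}, and since the vertical shifts are $O(Nt)$,
$$\int F\,d\big(\cJ_2(\nu,\mu)-\cJ_2(\nu,\tmu)\big)=\frac{(N-1)t}{35}+O(N^2t^2).$$
By \eqref{test}, the distance between the projections is at least $c\sqrt{Nt}=cN^{-r/2}\ge c\,\eps_\mu^{r/(2r+1)}$.\qed

\appendix
\section{Technical results}

The following inequalities are standard. Their constants depend only on $\rho$.

\begin{lemma}\label{lemj}
For distinct $a,b\in\R^d$ and $w=(|a|+|b|)^{\rho-2}$,
$$c\,w|a-b|^2\le(j(a)-j(b))\cdot(a-b)\qquad\mbox{and}\qquad c\,w|a-b|\le|j(a)-j(b)|\le Cw|a-b|.$$
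\end{lemma}

\begin{proof}
For $z\neq0$, the Jacobian matrix of $j$ at $z$ is symmetric, with eigenvalues in $\{|z|^{\rho-2},(\rho-1)|z|^{\rho-2}\}$. It is thus enough to show that $\int_0^1|b+v(a-b)|^{\rho-2}dv$ lies between $cw$ and $Cw$. We may assume that $|a|\le|b|$. The lower bound holds because $|b+v(a-b)|\in[\frac12|b|,|b|]$ for $v\le\frac14$. The upper bound is clear for $\rho\ge2$. For $\rho<2$, it follows from $|b+v(a-b)|\ge(|a|+|b|)\,\big|v-\frac{|b|}{|a|+|b|}\big|$ and $\rho-2>-1$.
\end{proof}

\begin{lemma}
Let $Z,\tilde Z,H\in L^\rho$, $U=j(Z)$, $\tilde U=j(\tilde Z)$, $\Delta=\|Z\|_\rho+\|\tilde Z\|_\rho$ and $\cE=\E[(U-\tilde U)\cdot(Z-\tilde Z)]$. Then
\begin{align}
\|Z-\tilde Z\|_\rho^q&\le C\Delta^{q-\rho}\cE,\label{coerc}\\
\E[|U-\tilde U||H|]&\le\tfrac12\cE+C\Delta^{\rho-p}\|H\|_\rho^p.\label{young}
\end{align}
\end{lemma}

\begin{proof}
All the expectations may be restricted to $\{Z\ne\tilde Z\}$. Let $w=(|Z|+|\tilde Z|)^{\rho-2}$, so that $\E[w|Z-\tilde Z|^2]\le C\cE$ by Lemma \ref{lemj}.

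If $\rho\ge2$, then \eqref{coerc} follows from $|Z-\tilde Z|^\rho\le w|Z-\tilde Z|^2$. By Lemma \ref{lemj} and Young's inequality, $\E[|U-\tilde U||H|]\le\frac12\cE+C\,\E[w|H|^2]$. H\"older's inequality gives $\E[w|H|^2]\le\Delta^{\rho-2}\|H\|_\rho^2$, whence \eqref{young}.

If $\rho<2$, H\"older's inequality gives $\E[|Z-\tilde Z|^\rho]\le\E[w|Z-\tilde Z|^2]^{\rho/2}\Delta^{\rho(2-\rho)/2}$, which yields \eqref{coerc}. Lemma \ref{lemj}, applied to $j^{-1}$ with the exponent $\rho'>2$, shows that $\E[|U-\tilde U|^{\rho'}]\le C\cE$. Then \eqref{young} follows from Young's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJ} A.~Alfonsi, J.~Corbetta and B.~Jourdain. Sampling of probability measures in the convex order by Wasserstein projection. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(3):1706--1729, 2020.

\bibitem{AJ} A.~Alfonsi and B.~Jourdain. Wasserstein projections in the convex order: regularity and characterization in the quadratic Gaussian case. \emph{Electron. J. Probab.}, 31, Paper No.~64, 2026. Statements are numbered as in arXiv:2506.23981.

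\bibitem{Bj} B.~O. Bj\"ornest{\aa}l. Local Lipschitz continuity of the metric projection operator. \emph{Banach Center Publ.}, 4:43--53, 1979.

\bibitem{CDM1} G.~Carlier, A.~Delalande and Q.~M\'erigot. Quantitative stability of barycenters in the Wasserstein space. \emph{Probab. Theory Related Fields}, 188, 2024.

\bibitem{CDM2} G.~Carlier, A.~Delalande and Q.~M\'erigot. Quantitative stability of the pushforward operation by an optimal transport map. arXiv:2401.01088, 2024.

\bibitem{Fo} W.~Ford. Quantitative stability, coercivity and uniqueness of optimal transport plans. arXiv:2609.35574, 2026.

\bibitem{GJ} N.~Gozlan and N.~Juillet. On a mixture of Brenier and Strassen theorems. \emph{Proc. Lond. Math. Soc.}, 120(3):434--463, 2020.

\bibitem{JMP} B.~Jourdain, W.~Margheriti and G.~Pammer. Lipschitz continuity of the Wasserstein projections in the convex order on the line. \emph{Electron. Commun. Probab.}, 28, Paper No.~18, 2023.

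\bibitem{KKN} J.~Kim, Y.-H. Kim and A.~Natale. Stability of Wasserstein projections in convex order via metric extrapolation. arXiv:2507.19221, 2025.

\bibitem{KKRW} J.~Kim, Y.-H. Kim, Y.~Ruan and A.~Warren. Statistical inference of convex order by Wasserstein projection. arXiv:2406.02840, 2024.

\bibitem{KR} Y.-H. Kim and Y.~Ruan. Backward and forward Wasserstein projections in stochastic order. \emph{J. Funct. Anal.}, 286, 2024.

\bibitem{LM} C.~Letrouit and T.~Manole. Sharp stability of Brenier potentials and its link to Poincar\'e inequalities. arXiv:2610.37659, 2026.

\bibitem{Me} Q.~M\'erigot. Sharp stability of Brenier maps via quantitative regularity of potentials. Preprint hal-05616391, 2026.

\bibitem{OAI} OpenAI. Sharp one-third stability of Brenier maps. Preprint, github.com/openai/math, 2026.

\bibitem{Ro} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

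\bibitem{St} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36:423--439, 1965.

\bibitem{Vi} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{WW} S.~Wang and X.~Wang. Quantitative stability of optimal transport via regularization. arXiv:2610.09640, 2026.

\end{thebibliography}
\end{document}
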